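# Riesz polarization as a covering problem: a short proof of the asymptotics on rectifiable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin, Petrache and Saff proved that, for $s>d$, the constrained and unconstrained Riesz $s$-polarization constants of a strongly rectifiable $d$-dimensional set have the same leading asymptotics, and that asymptotically extremal configurations are equidistributed. We give a short proof that uses no earlier result on polarization. A single grid argument yields the existence of the limiting constant, the formula for every compact subset of $\mathbb R^d$, and the agreement of the two problems. One more paragraph gives the extension due to Anderson, Reznikov, Vlasiuk and White. We also treat the endpoint $s=d$ for all compact subsets of $\mathbb R^d$.

## 1. Introduction

Let $1\le d\le p$ be integers. A *configuration* is a finite multiset $\omega\subset\mathbb R^p$. Unions, images and cardinalities of configurations are taken with multiplicity. For $s>0$ and a nonempty compact set $A\subset\mathbb R^p$, put

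$$
U_\omega(y)=\sum_{x\in\omega}|x-y|^{-s},\qquad P(A,\omega)=\inf_{y\in A}U_\omega(y).
$$

The *constrained* and *unconstrained polarization constants* are

$$
\mathcal P_s(A,N)=\sup_{\omega\subset A,\ \#\omega=N}P(A,\omega),\qquad
\mathcal P_s^*(A,N)=\sup_{\omega\subset\mathbb R^p,\ \#\omega=N}P(A,\omega).
$$

A sequence of $N$-point configurations $\omega_N$, admissible for one of these problems, is *asymptotically extremal* for it if the ratio of $P(A,\omega_N)$ to the corresponding constant tends to $1$.

We write $|E|$ for Lebesgue measure in the ambient space, $E(t)=\{x:\operatorname{dist}(x,E)\le t\}$, and $\beta_k$ for the volume of the unit ball of $\mathbb R^k$, with $\beta_0=1$. Hausdorff measure $\mathcal H_d$ is normalized to agree with Lebesgue measure on $\mathbb R^d$. The upper Minkowski content of $E\subset\mathbb R^p$ is

$$
\overline{\mathcal M}_d(E)=\limsup_{t\to0}\frac{|E(t)|}{\beta_{p-d}\,t^{p-d}}.
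$$

It is written $\mathcal M_d(E)$ when the limit exists.

An *$\varepsilon$-Lipschitz graph* is a set $\{h+\psi(h):h\in H\}$, where $H\subset\mathbb R^p$ is a $d$-dimensional subspace and $\psi:H\to H^\perp$ is $\varepsilon$-Lipschitz. Following [HPS], $A$ is *strongly $(\mathcal H_d,d)$-rectifiable* if for every $\varepsilon>0$ it can be written as

$$
A=R\cup K_1\cup\dots\cup K_k. \tag{1}
$$

Here $R$ is compact with $\overline{\mathcal M}_d(R)<\varepsilon$, and the $K_j$ are pairwise disjoint compact sets, each contained in an $\varepsilon$-Lipschitz graph. When $p=d$, every compact set has this property.

The main theorem of [HPS] is the following.

**Theorem 1** ([HPS, Theorem 1.14]). *Let $s>d$. There is a constant $\sigma_{s,d}\in(0,\infty)$, depending only on $s$ and $d$, such that every nonempty compact strongly $(\mathcal H_d,d)$-rectifiable set $A\subset\mathbb R^p$ satisfies*

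$$
\lim_{N\to\infty}\frac{\mathcal P_s(A,N)}{N^{s/d}}
=\lim_{N\to\infty}\frac{\mathcal P_s^*(A,N)}{N^{s/d}}
=\frac{\sigma_{s,d}}{\mathcal H_d(A)^{s/d}}, \tag{2}
$$

*where $1/0=\infty$. If $\mathcal H_d(A)>0$, then every asymptotically extremal sequence, for either problem, satisfies*

$$
\frac1N\sum_{x\in\omega_N}\delta_x\ \stackrel{*}{\rightharpoonup}\ \frac{\mathcal H_d|_A}{\mathcal H_d(A)}. \tag{3}
$$

Taking $A=[0,1]^d$ identifies $\sigma_{s,d}$ with the constant defined in [BHRS, HPS].

### Previous results and proofs

Borodachov, Hardin, Reznikov and Saff [BHRS] proved the existence of $\sigma_{s,d}$. They also proved the constrained statements for a class of sets that includes compact subsets of $C^1$ manifolds with null relative boundary.

The proof of Theorem 1 in [HPS] starts from that result. It passes to arbitrary compact subsets of $\mathbb R^d$ by the Lebesgue density and Besicovitch covering theorems, with a step repaired in a corrigendum. It then transfers the unconstrained formula to the constrained problem. The transfer uses a concentration theorem for optimal configurations, their weak separation, and a geometric point-replacement lemma.

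To our knowledge, the best later result, and the most economical later treatment, is due to Anderson, Reznikov, Vlasiuk and White [ARVW, §4]. They prove (2) and (3) for compact $(\mathcal H_d,d)$-rectifiable sets with $\mathcal M_d(A)=\mathcal H_d(A)$. They take the Jordan-measurable case as an input from [BHRS, HPS] and verify short-range and stability axioms modelled on [HSV]. This gives the unconstrained formula, and the constrained one is treated separately.

### What is new

Our contribution is the proof. We fix the level of the potential and count the points needed to reach it. We then tile space by cells, each carrying a copy of one fixed, nearly optimal pattern.

The key observation is that *any* compact set is nearly dense in all the cells that it meets, except for cells of negligible total volume. In a cell where the set is nearly dense, the pattern can be moved onto the set. Conversely, any configuration that serves the set serves the whole cell. These two remarks give matching bounds (Proposition 2) and replace three separate stages of the earlier proofs:

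1. the asymptotics for cubes and Jordan-measurable sets;
2. the passage to arbitrary compact subsets of $\mathbb R^d$;
3. the transfer from the unconstrained to the constrained problem.

Sections 2–4 contain the entire proof of Theorem 1. They use only elementary measure theory and the portmanteau theorem. They need no structural property of optimal configurations, no density theorem, and no Vitali or Besicovitch covering theorem. In particular, Theorems 1.8 and 1.11 of [HPS] are bypassed, and we do not reprove them.

Sections 5 and 6 are supplements. Section 5 recovers the theorem of [ARVW] for the Euclidean norm. Section 6 proves the endpoint case $s=d=p$ of [HPS, Theorem 1.12], without the hypothesis $|\partial A|=0$ added in the corrigendum.

Several ingredients have precedents. Counting at a fixed scale and comparing with a cube go back to Kolmogorov and Tikhomirov [KT]. Tiling by a good configuration is used for the cube in [BHRS]. The first half of property (c) below is the analogue of the mesh axiom of Cohn and Salmon [CS], and a related estimate appears in [HPS, Appendix A]. The theorem of [CS] requires exact additivity on sets a fixed distance apart, so it does not apply to Riesz potentials. The projection and portmanteau steps in Section 4 follow [HPS].

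## 2. Covering by potentials

In Sections 2–5 we fix $s>d$. For $r>0$, say that $\omega$ **$r$-covers** a set $E$ if $U_\omega\ge r^{-s}$ on $E$. Equivalently,

$$
\sum_{x\in\omega}\min\Big\{1,\frac r{|x-y|}\Big\}^s\ge1\qquad\text{for all }y\in E. \tag{4}
$$

The truncation is harmless, because a truncated term already equals $1$. We use three properties.

**(a)** The centres of a finite cover of $E$ by balls of radius $r$ form an $r$-cover of $E$. A union of $r$-covers of finitely many sets $r$-covers the union of the sets.

**(b)** If $\omega$ $r$-covers $E$ and $f$ is $L$-Lipschitz on $\omega\cup E$, then $f(\omega)$ $Lr$-covers $f(E)$.

**(c)** If $\omega$ $r$-covers $E$, then it $(r+t)$-covers $E(t)$. Also, moving each point of $\omega$ by at most $t$ gives an $(r+t)$-cover of $E$.

Properties (a) and (b) are immediate. Both parts of (c) follow from (4) and the inequality

$$
\frac{r+t}{a+t}\ge\min\Big\{1,\frac ra\Big\}\qquad(a\ge0,\ t>0).
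$$

For compact $E$, let $n(E,r)$ be the least size of an $r$-cover of $E$ contained in $E$. For compact $E\subset\mathbb R^d$, let $n^*(E,r)$ be the least size of an $r$-cover contained in $\mathbb R^d$. Both are finite by (a), and $n^*\le n$. With $I=[0,1]^d$, define

$$
\theta=\inf_{r>0}\,r^d\,n^*(I,r)<\infty .
$$

Integrating (4) over $I$ gives

$$
1\le n^*(I,r)\,r^d\int_{\mathbb R^d}\min\{1,|z|^{-s}\}\,dz .
$$

The integral is finite because $s>d$. Hence $\theta>0$.

## 3. The grid argument

**Proposition 2.** *For every compact $K\subset\mathbb R^d$,*

$$
\lim_{r\to0}r^d\,n(K,r)=\lim_{r\to0}r^d\,n^*(K,r)=\theta|K|.
$$

*Proof.* By translating and scaling, we may assume $K\subset I$. Fix $\varepsilon>0$. Choose $\rho>0$ and a $\rho$-cover $\xi$ of $I$ with $\rho^d\,\#\xi\le\theta+\varepsilon$. The nearest-point projection onto $I$ is $1$-Lipschitz, so by (b) we may assume $\xi\subset I$. Below, $\varepsilon,\rho,\xi$ are fixed and $r\to0$.

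Tile $\mathbb R^d$ by a grid of closed cubes of side $h=r/\rho$, called *cells*. Each cell contains a scaled copy of $\xi$, its *pattern*, which $r$-covers it. The patterns of cells of total volume $V$ have altogether

$$
Vh^{-d}\,\#\xi\le(\theta+\varepsilon)Vr^{-d}
$$

points.

Call a cell that meets $K$ *full* if it lies in $K(\varepsilon r)$, and *partial* otherwise. We claim that

$$
\text{the partial cells have total volume }o(1),\qquad
\text{the full cells have total volume }|K|+o(1). \tag{5}
$$

Together these cells cover $K$ and lie in $K(h\sqrt d)$. Since $K$ is compact, $|K(h\sqrt d)\setminus K|\to0$. It therefore suffices to prove the first assertion.

A partial cell $Q$ contains a point $z$ with $\operatorname{dist}(z,K)>\varepsilon r$. Shrink $Q$ towards $z$ by the factor $\lambda=\min\{1,\varepsilon\rho/\sqrt d\}$, which does not depend on $r$. The resulting subcube contains $z$ and has diameter at most $\varepsilon r$, so it misses $K$. Thus $|Q|\le\lambda^{-d}|Q\setminus K|$. Summing, the partial cells have total volume at most $\lambda^{-d}|K(h\sqrt d)\setminus K|=o(1)$. This proves (5).

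*Upper bound for $n$.* In each full cell, take the pattern and move each of its points to a nearest point of $K$. By (c), the moved pattern $(1+\varepsilon)r$-covers the cell.

In each partial cell, take one point of $K$ with multiplicity $\lceil(\sqrt d/\rho)^s\rceil$. This $r$-covers the cell, whose diameter is $r\sqrt d/\rho$. The multiplicity is fixed, and by (5) there are $o(r^{-d})$ partial cells. All chosen points lie in $K$, so

$$
r^d\,n\big(K,(1+\varepsilon)r\big)\le(\theta+\varepsilon)|K|+o(1). \tag{6}
$$

*Lower bound for $n^*$.* Take an $r$-cover of $K$ with $n^*(K,r)$ points. By (c), it $(1+\varepsilon)r$-covers every full cell. Add the patterns of all the other cells that meet $I$. By (5), those cells have total volume $1-|K|+o(1)$. The result $(1+\varepsilon)r$-covers $I$, so the definition of $\theta$ gives

$$
(1+\varepsilon)^{-d}\,\theta\le r^d\,n^*(K,r)+(\theta+\varepsilon)(1-|K|)+o(1). \tag{7}
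$$

Let $r\to0$ and then $\varepsilon\to0$ in (6) and (7). We obtain

$$
\limsup_{r\to0}r^d\,n(K,r)\le\theta|K|\le\liminf_{r\to0}r^d\,n^*(K,r).
$$

Since $n^*\le n$, the proposition follows. ∎

## 4. Proof of Theorem 1

We prove the theorem with $\sigma_{s,d}=\theta^{-s/d}$. The letter $C$ denotes constants that depend only on $p$ and $d$.

Given $\varepsilon\in(0,1)$, take a decomposition (1) and put $K=\bigcup_jK_j$. For small $r$, a maximal $r$-separated subset of $R$ has at most

$$
\frac{|R(r/2)|}{\beta_p(r/2)^p}\le C\varepsilon r^{-d}
$$

points, and the $r$-balls about these points cover $R$. By the definition of Hausdorff measure and by (a),

$$
\mathcal H_d(A\setminus K)\le C\varepsilon,\qquad
n\big(A,(1+\varepsilon)r\big)\le n(K,r)+C\varepsilon r^{-d}\quad\text{for small }r. \tag{8}
$$

We will use nothing else about $A\setminus K$. The factor $1+\varepsilon$ in (8) is included for use in Section 5.

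Let $\pi_j:\mathbb R^p\to\mathbb R^d$ be the orthogonal projection onto the base plane of the graph containing $K_j$, with that plane identified isometrically with $\mathbb R^d$. The map $\pi_j$ is $1$-Lipschitz, and its restriction to $K_j$ has a $(1+\varepsilon)$-Lipschitz inverse. Hence

$$
|\pi_jF|\le\mathcal H_d(F)\le(1+\varepsilon)^d\,|\pi_jF|\qquad\text{for compact }F\subset K_j. \tag{9}
$$

In particular, $\mathcal H_d(A)<\infty$.

**Step 1: good configurations on $A$.** Lifting covers from $\pi_jK_j$ to $K_j$ by (b) gives

$$
n(K,r)\le\sum_jn\big(\pi_jK_j,\ r/(1+\varepsilon)\big).
$$

By Proposition 2 and (9), $\limsup_{r\to0}r^dn(K,r)\le(1+\varepsilon)^d\theta\,\mathcal H_d(A)$. Insert this in (8) and let $\varepsilon\to0$ to get

$$
\limsup_{r\to0}r^d\,n(A,r)\le\theta\,\mathcal H_d(A).
$$

Let $a>\theta\,\mathcal H_d(A)$ and $r=(a/N)^{1/d}$. For large $N$ we have $n(A,r)\le N$, and so $\mathcal P_s(A,N)\ge r^{-s}=(N/a)^{s/d}$. Therefore

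$$
\limsup_{N\to\infty}N\,\mathcal P_s(A,N)^{-d/s}\le\theta\,\mathcal H_d(A). \tag{10}
$$

Since $\mathcal P_s^*\ge\mathcal P_s$, this proves the theorem when $\mathcal H_d(A)=0$.

**Step 2: every open set needs its share of points.** Suppose $\mathcal H_d(A)>0$. Then $A$ is infinite. Among $N+1$ fixed disjoint balls centred on $A$, any $N$-point configuration misses one, so $\mathcal P_s^*(A,N)<\infty$. Thus both problems have asymptotically extremal sequences.

Let $(\omega_N)$ be any such sequence, for either problem, and put $r_N=P(A,\omega_N)^{-1/s}$. Then $\omega_N$ $r_N$-covers $A$. By (10),

$$
\limsup_{N\to\infty}Nr_N^d\le\theta\,\mathcal H_d(A), \tag{11}
$$

and in particular $r_N\to0$. We claim that every open set $G\subset\mathbb R^p$ satisfies

$$
\liminf_{N\to\infty}r_N^d\,\#(\omega_N\cap G)\ge\theta\,\mathcal H_d(A\cap G). \tag{12}
$$

Fix $\varepsilon$ and the sets $K_j$ as above, and take compact sets $F_j\subset K_j\cap G$. Choose $t>0$ so small that the neighbourhoods $F_j(t)$ are pairwise disjoint and lie in $G$. By (11), the points of $\omega_N$ outside $F_j(t)$ contribute at most

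$$
Nt^{-s}=O(r_N^{-d})=o(r_N^{-s})
$$

to the potential on $F_j$. So for large $N$, the configuration $\omega_N\cap F_j(t)$ is a $(1+\varepsilon)r_N$-cover of $F_j$. Projecting it by $\pi_j$ and using (b), we find

$$
\#(\omega_N\cap G)\ge\sum_jn^*\big(\pi_jF_j,\ (1+\varepsilon)r_N\big).
$$

By Proposition 2 and (9), the left side of (12) is at least $(1+\varepsilon)^{-2d}\theta\sum_j\mathcal H_d(F_j)$. Let the compact sets $F_j$ increase to $K_j\cap G$. The sum tends to $\mathcal H_d(K\cap G)$, which is at least $\mathcal H_d(A\cap G)-C\varepsilon$ by (8). Letting $\varepsilon\to0$ proves (12).

**Conclusion.** Combining (11) with (12) for $G=\mathbb R^p$ gives $Nr_N^d\to\theta\,\mathcal H_d(A)$. Since $P(A,\omega_N)/N^{s/d}=(Nr_N^d)^{-s/d}$, this proves (2) for both problems. Dividing (12) by the same limit gives

$$
\liminf_{N\to\infty}\frac{\#(\omega_N\cap G)}N\ge\frac{\mathcal H_d(A\cap G)}{\mathcal H_d(A)}
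\qquad\text{for every open }G.
$$

By the portmanteau theorem, this is equivalent to (3). ∎

## 5. Rectifiable sets with $\mathcal M_d=\mathcal H_d$

A set is *$(\mathcal H_d,d)$-rectifiable* if it has finite $\mathcal H_d$-measure and is covered, up to an $\mathcal H_d$-null set, by countably many Lipschitz images of bounded subsets of $\mathbb R^d$. In this section only, we use two classical facts.

* Such a set is covered, up to an $\mathcal H_d$-null set, by countably many $d$-dimensional $C^1$ submanifolds [F, 3.2.29].
* A compact set $E$ that is a Lipschitz image of a bounded subset of $\mathbb R^d$ satisfies $\mathcal M_d(E)=\mathcal H_d(E)$ [F, 3.2.39].

**Theorem 3** ([ARVW]). *The conclusions of Theorem 1 hold for every nonempty compact $(\mathcal H_d,d)$-rectifiable set $A\subset\mathbb R^p$ with $\mathcal M_d(A)=\mathcal H_d(A)$.*

*Proof.* It suffices to find, for each $\varepsilon\in(0,1)$, disjoint compact sets $K_j\subset A$ that lie in $\varepsilon$-Lipschitz graphs and whose union $K$ satisfies (8). We use a standard volume count, as in [CS, §2].

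A $C^1$ submanifold is locally contained in an $\varepsilon$-Lipschitz graph. By the first fact and inner regularity, we can choose such sets $K_1,\dots,K_k$ with

$$
\mathcal H_d(A\setminus K)<\varepsilon^{d+1}.
$$

The $K_j$ are at positive distance from one another, so the second fact gives $\mathcal M_d(K)=\mathcal H_d(K)$. Hence, for small $t$,

$$
|A(t)\setminus K(t)|\le C\varepsilon^{d+1}t^{p-d}.
$$

Let $Z$ be a maximal $r$-separated subset of $A\setminus K(\varepsilon r)$, and put $t=\varepsilon r/2$. The open $t$-balls about the points of $Z$ are disjoint and lie in $A(t)\setminus K(t)$. Thus $\#Z\le C\varepsilon r^{-d}$ for small $r$. By (a) and (c), adding $Z$ to an $r$-cover of $K$ gives a $(1+\varepsilon)r$-cover of $A$. This proves (8), and the rest of Section 4 applies unchanged. ∎

## 6. The endpoint $s=d=p$

For $s>p$, Theorem 1.12 of [HPS] is the case $d=p$ of Theorem 1. That theorem also has an endpoint case $s=p$, which its corrigendum restricts to sets with $|\partial A|=0$. The restriction is unnecessary.

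**Theorem 4.** *Let $s=d$, and let $A\subset\mathbb R^d$ be nonempty and compact. Then*

$$
\lim_{N\to\infty}\frac{\mathcal P_d(A,N)}{N\log N}
=\lim_{N\to\infty}\frac{\mathcal P_d^*(A,N)}{N\log N}
=\frac{\beta_d}{|A|}.
$$

*If $|A|>0$, then (3) holds for every asymptotically extremal sequence for either problem.*

The constrained statement is due to Borodachov and Bosuwan [BB]. We follow the scheme of [ES, BB], using energy for the lower bound and averaging for the upper bound. The energy is estimated directly, by a decomposition of the kernel of the type used in [FL].

*Proof. Lower bound.* We may assume that $A$ is infinite, since otherwise both constants are infinite for large $N$. Put $M=N+1$, and let $x_1,\dots,x_M\in A$ minimize

$$
W=\sum_{i\ne j}|x_i-x_j|^{-d}.
$$

Each $x_i$ minimizes over $A$ the potential of the other $N$ points. For some $i$ this minimum is at least $W/M$. Hence $\mathcal P_d(A,N)\ge W/M$.

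Let $\varphi_t$ be the uniform probability density on the ball of radius $t$ about $0$, and put $g_t=\varphi_t*\varphi_t$. Then $g_t(x)=t^{-d}g_1(x/t)$, and $g_1$ is a radial probability density. Polar coordinates give

$$
|x|^{-d}=d\beta_d\int_0^\infty g_t(x)\,\frac{dt}t\qquad(x\ne0).
$$

By the Cauchy–Schwarz inequality,

$$
\sum_{i,j}g_t(x_i-x_j)=\int_{A(t)}\Big(\sum_i\varphi_t(y-x_i)\Big)^2dy\ge\frac{M^2}{|A(t)|}.
$$

The diagonal terms sum to $M/(\beta_dt^d)$. So for fixed $\tau>0$ and large $M$,

$$
W\ge d\beta_d\int_{M^{-1/d}}^{\tau}\Big(\frac{M^2}{|A(\tau)|}-\frac M{\beta_dt^d}\Big)\frac{dt}t
\ge\frac{\beta_dM^2\log(M\tau^d)}{|A(\tau)|}-M^2.
$$

Letting $N\to\infty$ and then $\tau\to0$ gives

$$
\liminf_{N\to\infty}\frac{\mathcal P_d(A,N)}{N\log N}\ge\frac{\beta_d}{|A|}.
$$

The same bound holds for $\mathcal P_d^*\ge\mathcal P_d$. This settles the case $|A|=0$.

*Upper bound and distribution.* Suppose $|A|>0$. As in Section 4, both problems have asymptotically extremal sequences. Let $(\omega_N)$ be any one of them. Take $G$ open and $F\subset A\cap G$ compact.

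Remove from $F$ the balls of radius $\delta=(N\log N)^{-1/d}$ about the points of $\omega_N$. Their total volume is at most $\beta_d/\log N$. Now integrate $U_{\omega_N}$ over the rest of $F$. For large $N$, a point of $\omega_N$ in $G$ contributes at most

$$
\int_{\delta\le|z|\le1}|z|^{-d}\,dz+|F|=(\beta_d+o(1))\log N.
$$

A point outside $G$ contributes $O(1)$, uniformly, because $F$ is a compact subset of $G$. Therefore

$$
\big(|F|-o(1)\big)\,\frac{P(A,\omega_N)}{N\log N}\le\beta_d\,\frac{\#(\omega_N\cap G)}N+o(1).
$$

Taking $G=\mathbb R^d$ and $F=A$ gives the matching upper bound, so $P(A,\omega_N)/(N\log N)\to\beta_d/|A|$. For general $G$, the same inequality now gives

$$
\liminf_{N\to\infty}\frac{\#(\omega_N\cap G)}N\ge\frac{|F|}{|A|}.
$$

Let $F$ increase to $A\cap G$ and apply the portmanteau theorem. ∎
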